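\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{\underline{Definition}}[section]
\newtheorem{theorem}[definition]{\underline{Theorem}}
\newtheorem{proposition}[definition]{\underline{Proposition}}
\newtheorem{lemma}[definition]{\underline{Lemma}}
\newtheorem{corollary}[definition]{\underline{Corollary}}
\newtheorem{construction}[definition]{\underline{Construction}}
\newtheorem{remark}[definition]{\underline{Remark}}
\newtheorem*{theorem*}{\underline{Theorem}}
\newtheorem*{corollary*}{\underline{Corollary}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rt}{\widetilde{\mathbb R}}
\newcommand{\G}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Mat}{\mathsf{Mat}}
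\newcommand{\CE}{\overline{\mathrm{CE}}}
\newcommand{\cdR}{\widehat{\mathrm{dR}}}

\begin{document}
\title{Derived de Rham cohomology of a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which algebras occur as the derived de Rham cohomology of a singular differentiable space? We show that the answer is universal already when the space is a single point. Every nilpotent real homotopy type with finite-dimensional cohomology is the Hodge completed derived de Rham algebra of an isolated zero of one smooth function. In particular, a point can have the de Rham algebra of any simply connected closed manifold. Homotopy types with no rational form occur as well. Consequently, no choice of an ``underlying space'' makes derived de Rham cohomology a topological cohomology ring.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{What is the question?}
For a complex algebraic variety, however singular, differential forms compute topology. Hartshorne \cite{Ha} proved this for forms on a formal neighbourhood in a smooth variety. Bhatt \cite{Bh} identified Hartshorne's complex with an intrinsic object, the Hodge completed derived de Rham algebra.

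Taroyan \cite{Ta} carried this construction over to derived manifolds, such as the zero locus $Z(f)$ of an arbitrary smooth function. Building on Brasselet--Pflaum \cite{BP}, that paper shows that the resulting algebra $\cdR_X$ computes constant sheaf cohomology when the equations are analytic. It also shows that this fails for $f=e^{-1/x^2}\sin^2(1/x)$, where a stalk acquires infinite-dimensional cohomology in degree zero \cite[\S5]{Ta}. Thus derived de Rham cohomology is a new local invariant of smooth singularities.

What values does this invariant take? In the example above the zero set is not locally connected. One could hope that the invariant only reflects such defects of the zero set. Failing that, one could hope that it is the cohomology of some finer space attached to $X$. We show that both hopes are false, in a very strong sense.

\subsection{What do we prove?}
Call a commutative differential graded algebra (cdga) over $\R$ \emph{nilpotent} if it has $H^0=\R$ and its minimal Sullivan model has finitely many generators in each degree. A cdga with finite-dimensional cohomology, $H^0=\R$ and $H^1=0$ is always nilpotent.

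\begin{theorem*}[\ref{thm:main}]
Let $B$ be a nilpotent cdga over $\R$ with $H^i(B)=0$ for $i>N$. Then there is a smooth function $f\geq0$ on $\R^n$, $n\le 2N+7$, vanishing only at the origin, together with an equivalence of cdgas
\[
\cdR_{Z(f)}\simeq B .
\]
\end{theorem*}

The constant sheaf cohomology of $Z(f)$ is that of a point. Its derived de Rham algebra may be the algebra of forms on any simply connected closed manifold, with all cup and Massey products. It may also be the Chevalley--Eilenberg algebra of any real nilpotent Lie algebra. This is a ``Murphy's law'' in the spirit of Vakil \cite{Va}. Since the structure constants of $B$ are arbitrary real numbers, we get more algebras than topology can supply.

\begin{corollary*}[\ref{cor:betti}]
There is a derived manifold $X$ with one point such that $H^*(\cdR_X)$ is finite-dimensional and has no rational form as a graded algebra. It is therefore not the singular cohomology ring of any space, nor the constant sheaf cohomology ring of any compact Hausdorff space.
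\end{corollary*}

\subsection{How can a point have cohomology?}
Consider the abelian group with generators $e_a,\dots,e_b$ and relations
\[
e_a=2e_{a+1},\quad\dots,\quad e_{b-1}=2e_b,\quad e_b=0 .
\]
It is zero. Yet $e_k\mapsto 2^{-k}$ respects the relations up to an error $2^{-b}$, which is exponentially small in the length of the presentation. Suppose that this presentation describes the loops of a neighbourhood $\{f<2^{-a}\}$ of the origin, and that $b/a\to\infty$ as the neighbourhood shrinks. Then the error is smaller than every power of $f$, so the completion at $f$ discards it. What remains is a non-zero class in $H^1$.

To realize a general $B$, we use Sullivan's simplicial set of $B$ \cite{Su}. We keep a thin set of simplices close to the base point, and we record them only to finite precision. With real coefficients, Sullivan's simplicial set has far too much cohomology, because $\R\otimes_\Q\R\neq\R$. The usual remedy is continuous cohomology \cite{BS}. Here the remedy is binary expansion: once we may sum as many terms as there are digits, the product map on our real numbers becomes an equivalence. A last step removes the unwanted classes in the top degree.

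Several ideas are borrowed. Presenting $\R$ by the relation $1=2T$, and making it idempotent by allowing suitable sums, comes from Harbater \cite{Hb} and Clausen--Scholze \cite{CS}. Moderate sequences modulo negligible ones are Colombeau's device \cite{Co}. That decay conditions change the de Rham cohomology of a periodic end is familiar from index theory \cite{MRS}.

\subsection{Contents}
Section \ref{sec:towers} turns a tower of finite complexes into an isolated zero and computes its derived de Rham algebra. Section \ref{sec:thin} constructs a tower from $B$. Section \ref{sec:sums} contains the main calculation. Section \ref{sec:main} proves the theorem and draws its consequences.

\subsection{Conventions}
We write $\Omega$ for the algebra of smooth forms on $\R^n$. Equivalences of cdgas are zigzags of quasi-isomorphisms; we disregard the Hodge filtration. Statements about sequences indexed by $j$ concern all sufficiently large $j$. Constants $C$, and those implicit in $O(\cdot)$, are independent of $j$.

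\section{Derived manifolds from towers of complexes}\label{sec:towers}

\subsection{Isolated zeros}
Let $f\geq0$ be a smooth function on $\R^n$ that vanishes only at $0$. Put $f^\infty\Omega=\bigcap_k f^k\Omega$. This differential ideal consists of the forms all of whose derivatives are $O(f^k)$ near $0$, for every $k$. The following description is the one used in \cite[\S5]{Ta}.

\begin{lemma}\label{lem:model}
There is an equivalence $\cdR_{Z(f)}\simeq\Omega/f^\infty\Omega$.
\end{lemma}

\begin{proof}
The functions on $Z(f)$ form the dg algebra $C^\infty(\R^n)[\xi]$ with $\partial\xi=f$. Map its de Rham algebra to $\Omega$ by $\xi\mapsto0$ and $d\xi\mapsto-f$. The $p$-th step of the Hodge filtration goes to $\bigoplus_q f^{\max(p-q,0)}\Omega^q$. Since $f$ is not a zero divisor, the map is a quasi-isomorphism on graded pieces. Hence $\cdR_{Z(f)}\simeq\lim_k\Omega/f^k\Omega$.

It remains to represent any series $\sum f^k\omega_k$ by a form. We may assume that the $\omega_k$ have compact support. Let $\vartheta\in C_c^\infty(\R)$ equal $1$ near $0$. Choose $\varepsilon_k$ so that $f^{k-l}\vartheta(f/\varepsilon_k)\omega_k$ has $C^{k-l-1}$-norm at most $2^{-k}$ for all $l<k$. Then $\sum f^k\vartheta(f/\varepsilon_k)\omega_k$ represents the series.
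\end{proof}

\subsection{Forms of moderate growth}
A \emph{scale} of exponent $\kappa\geq2$ is a sequence $0<t_j<1$ with $t_{j+1}=t_j^\kappa$.

\begin{definition}
A sequence of numbers is \emph{moderate} if it is $O(t_j^{-c})$ for some $c>0$. It is \emph{slow} if it is $O(t_j^{-c})$ for every $c>0$. It is \emph{negligible} if it is $O(t_j^{c})$ for every $c>0$.
\end{definition}

All three classes are invariant under shifts of the index. Let $\Rt$ be the ring of moderate sequences modulo negligible ones, and let $(\theta x)_j=x_{j-1}$. Partial sums show that $1-\theta$ is surjective on $\Rt$. Its kernel is $\R$.

\begin{definition}
A \emph{slow complex} $K=(K_j)$ is a sequence of connected finite semisimplicial sets, of bounded dimension and with a slow number of simplices. We give $K_j$ the path metric in which all simplices are standard. \emph{Maps} and \emph{homotopies} of slow complexes are sequences of Lipschitz maps with slow Lipschitz constants.
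\end{definition}

Let $\G(K)$ be the cdga of moderate sequences of flat forms on the $K_j$, modulo negligible sequences. Flat forms are meant in Whitney's sense \cite{Wh}: they are bounded forms with bounded differential, normed by $\|\omega\|_\infty+\|d\omega\|_\infty$. They pull back under Lipschitz maps. So $\G$ is a functor, and it takes homotopies to homotopies.

Let $\G^\infty(K)$ be defined in the same way from simplexwise smooth forms, using every $C^k$-norm. Let $\Cc(K)$ be defined in the same way from real cochains. Integration gives quasi-isomorphisms from $\G^\infty(K)$ and $\G(K)$ to $\Cc(K)$. Indeed, filter by skeleta. The Poincar\'e lemma for $(\Delta^k,\partial\Delta^k)$ and extension of forms from $\partial\Delta^k$ are given by continuous linear operators, the same for every simplex.

\begin{definition}
A \emph{tower} is a slow complex $K$ with maps $g_j\colon K_{j+1}\to K_j$ of slow Lipschitz constant. They define an endomorphism $\theta$ of $\G(K)$ by $(\theta\omega)_{j+1}=g_j^*\omega_j$. We write $\G(K)^{h\theta}$ for the homotopy equalizer of $1$ and $\theta$ in cdgas. Its underlying complex is the fibre of $1-\theta$.
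\end{definition}

\subsection{Realization of a tower}

\begin{proposition}\label{prop:realize}
For every $m$ there is $\kappa_0(m)$ with the following property. Let $K$ be a tower of dimension at most $m$ for a scale of exponent $\kappa>\kappa_0(m)$. Assume that for each $j$ some composite $K_{j'}\to K_j$ is constant. Then there is a smooth $f\geq0$ on $\R^{2m+1}$, vanishing only at the origin, with $\cdR_{Z(f)}\simeq\G(K)^{h\theta}$.
\end{proposition}

\begin{proof}
Put $n=2m+1$.

\emph{Step 1: nested neighbourhoods.} We construct triangulations of the $K_j$, simplexwise affine maps $e_j\colon K_j\to\R^n$ and numbers $0<\delta_j\le1$. They will satisfy $\operatorname{Lip}(e_j)\le C/\delta_j$ and the following two conditions.
\begin{enumerate}
\item[(a)] The image of each vertex is at distance at least $4(m+1)\delta_j$ from the affine span of the images of any $n$ or fewer other vertices.
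\item[(b)] $|e_{j+1}-e_jg_j|\le\delta_j/4$ and $\delta_{j+1}\le\delta_j/4$.
\end{enumerate}
Start with any map in general position. Given $e_j$, subdivide $K_{j+1}$ twice barycentrically, and then edgewise with order $q=O((1+\operatorname{Lip}g_j)\delta_j^{-2})$. We choose $q$ so that $e_jg_j$ oscillates by at most $\delta_j/8$ on each simplex. Let $V$ be the number of vertices. Choose each $e_{j+1}(v)$ independently and uniformly in the ball of radius $\delta_j/8$ around $e_jg_j(v)$. It falls within $\varepsilon$ of a given hyperplane with probability $O(\varepsilon/\delta_j)$. So some choice satisfies (a) and (b) with
\[
\delta_{j+1}=c\,\delta_j(qV)^{-n-1},\qquad c=c(m)>0 .
\]
It also has $\operatorname{Lip}(e_{j+1})=O(q)$. Since $V=O(q^m\#K_{j+1})$, we have
\[
\log(1/\delta_{j+1})\le\kappa_0\log(1/\delta_j)+o(\kappa^j),
\]
where $\kappa_0$ depends only on $m$. For $\kappa>\kappa_0$ the sequence $1/\delta_j$ is therefore slow. The subdivided complexes are slow too, and subdivision does not change $\G(K)$. From now on $K$ carries the new triangulations.

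For a closed simplex $\sigma$ of $K_j$, let $U_\sigma$ be the open $\delta_j$-neighbourhood of $e_j(\sigma)$. It is convex. Put $U_j=\bigcup_\sigma U_\sigma$. By (b), $U_{j+1}$ lies within $\delta_j/2$ of $e_j(K_j)$. If $K_{j'}\to K_j$ is constant, then $U_{j'}$ lies in a ball of radius $\delta_j$. Hence $\bigcap U_j$ is one point, which we take as the origin.

\emph{Step 2: the function.} By mollification, choose $\chi_j\colon\R^n\to[0,1]$ with compact support in $U_j$, equal to $1$ on $U_{j+1}$, and with $C^k$-norm $O(\delta_j^{-k})$. Put
\[
f=\sum_j t_j(1-\chi_j).
\]
The series converges in $C^\infty$ because $1/\delta_j$ is slow. We have $f\le2t_j$ on $U_j$ and $f\geq t_j$ outside $U_j$. So $f$ vanishes exactly at $0$.

Let $\G^\infty(U)$ be the cdga of moderate sequences of smooth forms on the $U_j$, modulo negligible ones. Restriction defines $\theta$ on it, and $1-\theta$ is surjective by partial sums. The bounds on $f$ show that the kernel of $\Omega\to\G^\infty(U)$ is $f^\infty\Omega$. The image is the whole algebra of $\theta$-invariants. Indeed, if $\omega_j-\omega_{j-1}$ is negligible on $U_j$, then $\sum\chi_j(\omega_j-\omega_{j-1})$ is a smooth form representing $(\omega_j)$; here the term before the first is taken to be zero. By Lemma \ref{lem:model},
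\[
\cdR_{Z(f)}\simeq\G^\infty(U)^{h\theta}.
\]

\emph{Step 3: comparison with $K$.} For a vertex $v$ of $K_j$, let $F_v\subset\R^n$ be the image of the union of the simplices not containing $v$. Choose a smooth $\lambda_v\colon\R^n\to[0,1]$ with $C^k$-norm $O(\delta_j^{-k})$, equal to $0$ within $\delta_j$ of $F_v$ and to $1$ beyond distance $2\delta_j$. Every point of $K_j$ has a barycentric coordinate at least $1/(m+1)$. So (a) gives $\sum\lambda_v\geq1$ on $U_j$.

The functions $\lambda_v/\sum\lambda_v$ are the barycentric coordinates of a map $\pi_j\colon U_j\to K_j$. It sends each $U_\sigma$ smoothly into $\sigma$, with slow derivatives. Straight-line homotopies, inside the $U_\sigma$ and inside the $\sigma$, join $e_j\pi_j$ and $\pi_je_j$ to the identity. Hence
\[
e^*\colon\G^\infty(U)\to\G^\infty(K)\to\G(K)
\]
is a quasi-isomorphism. By (b), the straight line from $e_{j+1}$ to $e_jg_j$ stays in $U_j$. So $e^*$ commutes with $\theta$ up to a homotopy of cdga maps, and it induces an equivalence of homotopy equalizers.
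\end{proof}

\section{Thin models of real homotopy types}\label{sec:thin}

Let $B$ be as in the main theorem. Let $m$ be the least even integer with $m\geq N+2$. Let $B'$ be the subalgebra of the minimal model of $B$ generated in degrees at most $m$. It is finitely generated, and $H^i(B')=H^i(B)$ for $i\le m$. Its structure constants lie in a countable field $\Bbbk\subset\R$. Thus $B'$ is the real Chevalley--Eilenberg algebra of a finite-dimensional nilpotent $L_\infty$-algebra $\g$ over $\Bbbk$, whose unary bracket is zero.

We fix the scale and a negligible precision:
\[
a_j=2^j,\quad t_j=2^{-a_j},\qquad b_j=2^{j+\lfloor\sqrt j\rfloor},\quad \eta_j=2^{-b_j}.
\]

\subsection{Simplicial realization}
Let $A$ be a commutative $\Bbbk$-algebra, possibly without unit. A $k$-simplex of Sullivan's realization is a family $x=(x_v)$ of polynomial forms on $\Delta^k$ with coefficients in $A$. There is one form of degree $|v|$ for each generator $v$ of $B'$, and they satisfy $dx_v=(dv)(x)$. Getzler's simplicial subset $\gamma(A)$ is defined by the further equations $Gx_v=0$. Here $G$ is Dupont's natural homotopy, with $dG+Gd=1-\Pi$ and $\Pi$ the projection to elementary forms \cite{Ge}.

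These equations give $x_v=\Pi x_v+G((dv)(x))$. By induction on the generators, the $x_v$ have bounded polynomial degree. So for $k\le m+1$ we may write
\[
\gamma_k(A)=\{x\in A\otimes_\Q W_k:\ \Phi(x)=0\}.
\]
Here $W_k$ is a finite-dimensional rational space of families of forms, and these spaces are closed under faces. The map $\Phi$ collects the left-hand sides $dx_v-(dv)(x)$ and $Gx_v$. It is polynomial over $\Bbbk$, has no constant term, and commutes with faces. Note that $W_0=0$. We fix a basis of each $W_k$. We measure forms by the supremum norm, which faces do not increase.

We write $\widetilde\Z[\,\cdot\,]$ for reduced chains and $\CE$ for reduced Chevalley--Eilenberg chains.

\begin{theorem}[Sullivan, Bousfield--Gugenheim, Getzler]\label{thm:sullivan}
Integration over simplices is a natural quasi-isomorphism
\[
\widetilde\Z[\gamma(A)]\longrightarrow\CE_\Q(\g\otimes_\Bbbk A),
\]
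where $\g\otimes_\Bbbk A$ is regarded as an $L_\infty$-algebra over $\Q$.
\end{theorem}

For a finite-dimensional nilpotent rational $L_\infty$-algebra, Sullivan's realization is a rational nilpotent space whose cohomology is the Chevalley--Eilenberg cohomology \cite{Su}, \cite[\S10]{BG}. The inclusion of $\gamma$ is a homotopy equivalence \cite[\S5]{Ge}. The statement above follows because $\g\otimes_\Bbbk A$ is nilpotent, hence a filtered union of finite-dimensional rational subalgebras.

\subsection{Thin sets of numbers}
We need sets of real numbers that are nearly closed under algebraic operations and still have few elements at precision $\eta_j$. Write $\nu(R,\eta)$ for the least number of sets of diameter at most $\eta$ covering $R$. Write $\lfloor u\rfloor_k$ for $u$ rounded towards zero to a multiple of $2^{-k}$.

\begin{construction}
Let $c_1,c_2,\dots$ list each element of $\Bbbk$ infinitely often. For $R\subset\R$ put $O_0(R)=R$. Obtain $O_i(R)$ from $O_{i-1}(R)$ by adjoining
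\[
u+u',\quad uu',\quad c_iu,\quad\lfloor u\rfloor_k\qquad(u,u'\in O_{i-1}(R),\ k\geq0).
\]
There are constants $C_i$ such that, for $R\subset[-\rho,\rho]$, $\rho\le1$ and $\eta\le1/4$,
\begin{equation}\label{eq:ops}
O_i(R)\subset[-C_i\rho,C_i\rho],\qquad
\nu(O_i(R),\eta)\le\bigl(\nu(R,\eta)\log_2(1/\eta)\bigr)^{C_i}.
\end{equation}
Indeed, the algebraic operations are Lipschitz on bounded sets. A rounding with $2^{-k}\geq\eta$ takes at most two values on an interval of length $\eta$. The other roundings move points by at most $\eta$.

Choose $i(j)\to\infty$ with $C_{i(j)}\le j$. Put $P_j=\{0\}\cup\{2^{-k}:k\geq a_j\}$. Let $(R_j)$ be the smallest family of sets, indexed by the large $j$, such that
\[
R_j=O_{i(j)}(R_{j+1}\cup P_j).
\]
It is obtained by iterating the right-hand side, starting from empty sets.
\end{construction}

\begin{lemma}\label{lem:thin}
We have $R_{j+1}\subset R_j\subset[-jt_j,jt_j]$, and $\nu(R_j,\eta_j)$ is slow.
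\end{lemma}

\begin{proof}
The bound on the size persists through the iteration, since $(j+1)t_{j+1}\le t_j$. Put $q=\lfloor\sqrt j\rfloor$. Then $\nu(R_{j+q+1},\eta_j)=1$. For $j\le l\le j+q$, inequality \eqref{eq:ops} gives
\[
\nu(R_l,\eta_j)\le\bigl(\nu(R_{l+1},\eta_j)\,b_j^3\bigr)^{2j}.
\]
Since $\log_2b_j\le2j$, we get $\log_2\nu(R_j,\eta_j)\le(2j)^{q+4}=o(2^j)$.
\end{proof}

\subsection{The tower}

\begin{construction}\label{con:L}
Take all $x\in\R\otimes W_k$, $k\le m+1$, with coordinates in $R_j$ and $|\Phi(x)|\le\eta_j$, together with all their faces. Identify two of them whenever their distance is at most $\eta_j$, and take the transitive closure. The classes form a semisimplicial set $L_j$ of dimension $m+1$ with one vertex. The inclusions $R_{j+1}\subset R_j$ induce maps $p\colon L_{j+1}\to L_j$.

For a simplex $\sigma$ of $L_j$, let $\|\sigma\|$ be the infimum of the norms of its representatives. Choose a representative $x_\sigma$ with $|x_\sigma|\le2\|\sigma\|$. The simplices with $\|\sigma\|\le\rho$ form a subcomplex $L_j(\rho)$. For $\rho<\eta_j$ it consists of the classes of $0$ alone.
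\end{construction}

By Lemma \ref{lem:thin}, $L$ is a slow complex, each class has diameter at most $\eta_j^{1/2}$, and $\|\sigma\|\le t_j^{1/2}$.

The forms $x_\sigma$ agree on common faces up to negligible errors. We remove these errors by a negligible correction, one skeleton at a time. The equations $dx_v=(dv)(x)$ also hold up to negligible errors. We obtain a map of cdgas
\[
\beta\colon B'\to\G(L),\qquad p^*\beta=\beta .
\]

\section{Linear algebra with many summands}\label{sec:sums}

Theorem \ref{thm:sullivan} concerns finite sums of simplices. A chain on $L_j$ has a number of terms that grows with $j$. We now introduce a functor that passes from the first kind of sum to the second.

\subsection{Weighted finite sets}

\begin{definition}
An object of the category $\Fin$ is a sequence $S=(S_j)$ of finite sets of slow cardinality, with \emph{weights} $w\colon S_j\to[0,t_j]$. A morphism is a sequence of maps $\phi$ with $w\circ\phi=O(w)$.

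The additive category $\Mat$ has the same objects, written $[S]$. A morphism $[S]\to[S']$ is a sequence of integer matrices with slowly bounded entries. We require a constant $C$ such that $y\in S'_j$ occurs in the image of $x\in S_j$ only if $w(y)\le Cw(x)$.

In both categories, sequences that agree for large $j$ are identified.
\end{definition}

The weights record the distance from the base point. They will be needed to keep the zero set a single point. Products in $\Fin$ carry the maximum of the weights, and $[S]\otimes[S']=[S\times S']$.

A \emph{sheaf} is a presheaf on $\Fin$ that takes finite disjoint unions to products. The free abelian sheaves $\Z[S]$ are projective generators of the abelian sheaves. Let $D(\Fin)$ be their derived category. Let $D(\Mat)$ be the derived category of additive presheaves on $\Mat$; it has the projective generators $[S]$. We grade both homologically. Replacing $\Z[S]$ by $[S]$ in projective resolutions defines a functor
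\[
\M\colon D(\Fin)\to D(\Mat).
\]
It is left adjoint to restriction, preserves tensor products, and takes complexes in degrees $\geq d$ to complexes in degrees $\geq d$.

Moderate functions on $S$ modulo negligible ones form an additive presheaf $\Cc$ on $\Mat$. Put $\Cc(E)=\operatorname{RHom}(E,\Cc)$. On the chain complex of a semisimplicial object of $\Fin$, this gives the cochains of Section \ref{sec:towers}.

A map of inverse systems indexed by $s$ is a \emph{pro-equivalence} if its fibres $Z_s$ have the following property: for each $s$, some transition map $Z_{s'}\to Z_s$ is zero. Pro-equivalences are stable under composition, cones, tensor products and direct summands.

\subsection{Binary expansions}
A sequence of functions $u\colon S_j\to\R$ is \emph{admissible} if it takes values in $O_i(R_{j+1}\cup P_j)$ for some $i$ independent of $j$. For an integer $s\geq2$ put
\[
A_s(S)=\{u\text{ admissible}:\ u=O(w^s)\}\big/\{u=O(\eta_j^s)\}.
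\]
The $A_s$ form an inverse system of sheaves of non-unital $\Bbbk$-algebras.

We abbreviate $a=a_j$ and $b=b_j$. Let $J_s$ be the set of integers $k$ with $sa\le k\le sb$, weighted by $w(k)=2^{-k/s}$. Write its elements as monomials $T^k$, with $T^k=0$ for $k>sb$. This defines transition maps, a product, and an operator $T$ on $\Z[J_s]$ and on $[J_s]$. We denote cones of commuting operators as quotients.

\begin{lemma}\label{lem:digits}
The map $\Z[J_s]/(1-2T)\to A_s$ given by $T^k\mapsto2^{-k}$ induces an equivalence
\[
[J_s]/(1-2T)\simeq\M(A_s).
\]
\end{lemma}

\begin{proof}
Let $F(S)$ consist of the sequences of functions $x\colon S_j\to\Z^{J_s}$ with bounded entries, such that $x_k\ne0$ implies $2^{-k/s}\le Cw$. Let $F'\subset F$ be the subsheaf where $u=\sum x_k2^{-k}$ is admissible. We claim that
\begin{equation}\label{eq:digits}
0\to F\xrightarrow{1-2T}F'\to A_s\to0
\end{equation}
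is exact. The value of $(1-2T)y$ is $y_{sb}2^{-sb}$, which is admissible and $O(\eta_j^s)$. The map $1-2T$ is injective because it is triangular. Binary expansion of $\lfloor u\rfloor_{sb}$ proves surjectivity. Finally, suppose that $\sum x_k2^{-k}=O(2^{-sb})$. Then the integers $y_k=2^k\sum_{i\le k}x_i2^{-i}$ are bounded, and $x=(1-2T)y$.

Let $E$ be $F$ or $F'$. It now suffices to show that the inclusion of monomials $\iota\colon\Z[J_s]\to E$ becomes an equivalence under $\M$. A section of $E$ over $S$ is a matrix $[S]\to[J_s]$. By adjunction this gives a left inverse of $\M(\iota)$. We construct a right inverse.

Let $I$ be the set $J_s$ with zero weights, and let $I^+=I\cup\{sa-1\}$, also with zero weights. For any function $\ell\colon S\to I^+$, the truncation $x_{\le\ell}=\sum_{k\le\ell}x_kT^k$ preserves $E(S)$. For $F'$ this holds because, when $\ell\geq sa$, the truncated value differs from $\lfloor u\rfloor_\ell$ by a bounded integer multiple of $2^{-\ell}$. We get maps of sheaves
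\begin{align*}
\tau&\colon E\otimes\Z[I^+]\to E,& x\otimes[\ell]&\mapsto x_{\le\ell},\\
\epsilon&\colon E\otimes\Z[I]\to\Z[J_s],& x\otimes[\ell]&\mapsto x_\ell T^\ell .
\end{align*}
The second map is defined because $x_\ell$ takes finitely many values. These partition $S$, and $\ell$ is a morphism to $J_s$ on each part where $x_\ell\neq0$.

Put $\Delta[\ell]=[\ell]-[\ell-1]$. Then $\tau\circ(1\otimes\Delta)=\iota\epsilon$. In $\Mat$ the vector $\Sigma=\sum_{\ell\in I}[\ell]$ is a morphism from the unit to $[I]$, and $\Delta\Sigma=[sb]-[sa-1]$. Therefore
\[
\M(\iota)\circ\M(\epsilon)\circ(1\otimes\Sigma)=\M(\tau)\circ\bigl(1\otimes([sb]-[sa-1])\bigr)=1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:idem}
For every $d\geq1$, multiplication $\M(A_s^{\otimes d})\to\M(A_s)$ is a pro-equivalence.
\end{lemma}

\begin{proof}
The sheaves $A_s$ are torsion-free, so their tensor powers are derived tensor powers. By induction we may take $d=2$. Put $Q_s=[J_s]\otimes[J_s]$, with variables $T_1,T_2$. Consider the complex
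\begin{equation}\label{eq:diag}
Q_s\xrightarrow{T_1-T_2}Q_s\xrightarrow{\ \mu\ }[J_s],\qquad\mu(T_1^kT_2^l)=T^{k+l}.
\end{equation}
On untruncated polynomials it has the contraction
\[
\zeta(T^k)=T_1^{\lfloor k/2\rfloor}T_2^{\lceil k/2\rceil},\qquad
\alpha(z)=\frac{z-\zeta\mu(z)}{T_1-T_2}.
\]
These formulas define morphisms in $\Mat$ from level $3s$ to level $s$. Indeed, all exponents in $\alpha(T_1^kT_2^l)$ are at least $\min(k,l)$, and those in $\zeta(T^k)$ are at least $k/3$. This gives both the lower bound on exponents and the weight condition. A monomial discarded at level $3s$ has total degree above $3sb$. Its image has total degree above $2sb$, so it is discarded at level $s$. Hence the transition map of \eqref{eq:diag} from $3s$ to $s$ is null-homotopic. It follows that
\[
Q_s/(1-2T_1,\ T_1-T_2)\to[J_s]/(1-2T)
\]
is a pro-equivalence.

By Lemma \ref{lem:digits} and a change of Koszul generators,
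\[
\M(A_s^{\otimes2})\simeq Q_s/(1-2T_1,\ 2(T_1-T_2)).
\]
Multiplication is the natural map from here to $Q_s/(1-2T_1,\ T_1-T_2)$, followed by the pro-equivalence above. The fibre of that natural map is $Q_s/(1-2T_1,\ 2)$, which is zero.
\end{proof}

\begin{lemma}\label{lem:cochains}
The complex $\operatorname{colim}_s\Cc(\M(A_s))$ has cohomology $\Rt$, in degree zero. It is generated by the tautological map $A_s\to\Cc$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:digits}, we must study the operator $(\delta c)_k=c_k-2c_{k+1}$ on $\Cc(J_s)$, where $c_{sb+1}=0$. The recursion $c_{k+1}=(c_k-(\delta c)_k)/2$ shows that its kernel is freely generated by $c_k=2^{-k}$. Here we use that $2^{sa}$ is moderate and $2^{-sb}$ is negligible.

Now extend a moderate function $c'$ on $J_s$ by zero, and regard it on $J_{s+1}$. Solve $\delta c=c'$ by the same recursion, starting from zero. Only the last equation can fail, and its error is a moderate multiple of $2^{-b}=\eta_j$. So each transition map kills the cokernel.
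\end{proof}

\subsection{A van Est theorem}
Apply $\gamma$ to $A_s$ sectionwise, and put $E_s=\M(\widetilde\Z[\gamma(A_s)])$.

\begin{proposition}\label{prop:vanest}
\leavevmode
\begin{enumerate}
\item[(i)] For $1\le i\le m$, integration gives an isomorphism
\[
H^i(B')\otimes\Rt\cong\operatorname{colim}_sH^i\Cc(E_s).
\]
\item[(ii)] For some $s$, the map $E_s\to\tau_{\le m}E_2$ factors through a bounded complex of objects of $\Mat$ concentrated in degrees less than $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sheafifying Theorem \ref{thm:sullivan} gives $E_s\simeq\M(\CE_\Q(\g\otimes_\Bbbk A_s))$. Multiplication in $A_s$ defines a chain map
\[
\CE_\Q(\g\otimes_\Bbbk A_s)\to\CE_\Bbbk(\g)\otimes_\Bbbk A_s .
\]
Filter both sides by word length. Let $V$ be the rational span of a basis of $\g[1]$. On the $d$-th graded pieces, the map is obtained from
\[
V^{\otimes d}\otimes A_s^{\otimes d}\to V^{\otimes d}\otimes A_s
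\]
by taking coinvariants of the symmetric group. These are direct summands, since we work over $\Q$. By Lemma \ref{lem:idem}, $\M$ makes this map a pro-equivalence. The $d$-th piece lies in degrees at least $d$, so only finitely many pieces matter in each degree.

Hence $E_s\to Y_s:=\M(\CE_\Bbbk(\g)\otimes_\Bbbk A_s)$ is a pro-isomorphism on every homology object. Choose a homogeneous basis $\{z\}$ of the homology of $\CE_\Bbbk(\g)$. Then, compatibly in $s$,
\[
Y_s\simeq\bigoplus_z\M(A_s)[\,|z|\,].
\]
The fibres of $\tau_{\le m}E_s\to\tau_{\le m}Y_s$ are uniformly bounded and have pro-zero homology. So this map is a pro-equivalence.

The group $H^i\Cc(E)$ depends only on $\tau_{\le m}E$ when $i\le m$. Thus (i) follows from Lemma \ref{lem:cochains}.

For large $s$, the transition map $\tau_{\le m}E_s\to\tau_{\le m}E_2$ kills the fibre, so it factors through $\tau_{\le m}Y_s$. No basis element has $N<|z|\le m$. Hence $\tau_{\le m}Y_s$ is the finite sum of the two-term complexes $([J_s]/(1-2T))[\,|z|\,]$ with $|z|\le N$. It lies in degrees at most $N+1<m$. This proves (ii).
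\end{proof}

\section{The universality theorem}\label{sec:main}

\subsection{Cohomology of the tower}
Let $s\geq2$ and $2^r\geq4s$. We make $L$ and its shift $L^{(r)}=(L_{j+r})_j$ into semisimplicial objects of $\Fin$ with the weights
\[
w(\tau)=\min(\|\tau\|,t_j)\ \text{ on }L_j,\qquad
w(\sigma)=\|\sigma\|^{1/s}\le t_j^2\ \text{ on }L_{j+r}.
\]

\begin{lemma}\label{lem:interleave}
In dimensions at most $m+1$, the map $p^r$ factors as
\[
L^{(r)}\to\gamma(A_s)\to\gamma(A_2)\to L .
\]
These maps are compatible with integration of the elements of $B'$.
\end{lemma}

\begin{proof}
The first map is $\sigma\mapsto x_\sigma$. The coordinates of $x_\sigma$ are rational linear combinations of elements of $R_{j+1}$, taken from a fixed finite list of combinations. So they are admissible, and they are $O(w^s)$. The equations $\Phi=0$ and the face relations hold up to $\eta_{j+r}^{1/2}\le\eta_j^s$.

A section of $\gamma_k(A_2)$ is represented by functions $x$ with admissible coordinates. For large $j$ these lie in $R_j$, and $|\Phi(x)|=O(\eta_j^2)$ is less than $\eta_j$. So $x$ defines simplices of $L_j$, of weight $O(w)$. Changing $x$ by $O(\eta_j^2)$ does not change these simplices. This gives the last map. Compatibility with integration holds because the classes have negligible diameter.
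\end{proof}

Let $K_j$ be the $m$-skeleton of $L_j$.

\begin{proposition}\label{prop:tower}
\leavevmode
\begin{enumerate}
\item[(i)] For $i<m$, the map $H^i(B')\otimes\Rt\to H^i\Cc(K)$ given by $\beta$ is injective. Every class is carried into its image by some power of $p^*$.
\item[(ii)] There is $s$ such that, whenever $2^r\geq4s$, we have on integral $m$-chains of $L_{j+r}$
\[
p^r=\partial h+h'\partial .
\]
Here $h$ and $h'$ are integer matrices with slowly bounded entries, taking values in chains of $L_j$. If $\tau$ occurs in $h(\sigma)$, then $\|\tau\|\le\|\sigma\|^{1/2s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The case $i=0$ is clear. For $1\le i<m$ we have $H^i\Cc(K)=H^i\Cc(L)$. An element of $H^i(B')\otimes\Rt$ that vanishes on $L$ vanishes on $E_2$, by Lemma \ref{lem:interleave}. So it is zero by Proposition \ref{prop:vanest}(i). By the same proposition, any class on $L$ comes from $H^i(B')\otimes\Rt$ after pullback to some $E_s$. It then does so after pullback to $L^{(r)}$.

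(ii) Take $s$ from Proposition \ref{prop:vanest}(ii). The reduced chains of $K^{(r)}$ form a complex of projectives in degrees at most $m$. So maps from it depend only on the truncation $\tau_{\le m}$ of the target. By Lemma \ref{lem:interleave}, the map $p^r$ from this complex to the reduced chains of $L$ factors, up to chain homotopy in $\Mat$, through a complex that is zero in degree $m$. This is the stated identity.

The weight condition on $h$ gives $\min(\|\tau\|,t_j)\le Cw(\sigma)$. Since $w(\sigma)\le t_j^2$, for large $j$ this forces $\|\tau\|\le w(\sigma)^{1/2}$.
\end{proof}

\subsection{Removing the top degree}
The complex $K$ has unwanted cohomology in degree $m$. We change the maps of the tower so that they kill it. Fix $s$ as in Proposition \ref{prop:tower}(ii). Fix $r$ with $2^r\geq4s$ and $2^r>\kappa_0(m)$.

\begin{construction}\label{con:g}
Define $g'\colon K_{j+r}\to K_j$ to be $p^r$ on the $(m-1)$-skeleton. In each $m$-simplex $\sigma$, pinch off a sphere at a vertex. Map the simplex by $p^r$. Map the sphere by a sum of the spheres $\pm\partial\tau$ representing $-\partial h(\sigma)$. This makes sense because $L_j$ has only one vertex.

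The number of summands is slow, so $g'$ has slow Lipschitz constant. Shrinking each $\partial\tau$ across $\tau$ gives a homotopy of slow complexes from $g'$ to $p^r$, as maps into $L$. On $m$-chains, $g'$ induces $h'\partial$.

Let $D\subset K_j$ consist of the classes of $0$. It has one simplex in each dimension up to $m$. Its $2$-skeleton is the dunce hat, and it is acyclic because $m$ is even. So $D$ is contractible. Fix a Lipschitz contraction of $D$. Extend it to a homotopy of $K_j$, one skeleton at a time, using the standard retraction of $\Delta^k\times[0,1]$ onto its bottom and sides.

The end of this homotopy is a map $c\colon K_j\to K_j$ that is constant on $D$ and preserves every subcomplex containing $D$. The Lipschitz constant of the homotopy is bounded. Put $g=cg'$.
\end{construction}

\begin{lemma}\label{lem:constant}
For every $j$, the composite $g^i\colon K_{j+ir}\to K_j$ is constant for large $i$.
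\end{lemma}

\begin{proof}
By Proposition \ref{prop:tower}(ii), both $g'$ and $g$ send $K_{j+r}\cap L_{j+r}(\rho)$ into $L_j(\rho^{1/2s})$ for $\rho\le1$. All simplices of $K_{j+ir}$ have norm at most $t_{j+ir}^{1/2}$. Since $2^r/2s\geq2$, the image of $g'g^{i-1}$ lies in $L_j(t_j^{2^{i-1}})$. For large $i$ this radius is less than $\eta_j$. Then the image lies in $D$, and $c$ sends it to a point.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $B$ be a nilpotent cdga over $\R$ with $H^i(B)=0$ for $i>N$. Then there is a smooth function $f\geq0$ on $\R^n$, $n\le2N+7$, vanishing only at the origin, such that $\cdR_{Z(f)}\simeq B$.
\end{theorem}

\begin{proof}
Keep only the indices $j$ divisible by $r$. The complexes $K_j$ and the maps $g$ form a tower for a scale of exponent $2^r>\kappa_0(m)$. By Lemma \ref{lem:constant} and Proposition \ref{prop:realize}, there is $f$ on $\R^{2m+1}$, vanishing only at the origin, with
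\[
\cdR_{Z(f)}\simeq\G(K)^{h\theta},\qquad\theta=g^* .
\]
Note that $2m+1\le2N+7$.

The map $\beta\colon B'\to\G(K)$ is restricted from $L$, where $g$ is homotopic to $p^r$. So $\theta\beta$ is homotopic to $\beta$ as a map of cdgas. Hence $\beta$ lifts to a map $B'\to\G(K)^{h\theta}$.

The fibre of $1-\theta$ does not change when we invert $\theta$. In degree $m$ the map $\theta$ is zero on cohomology: it sends the class of a cochain $\varphi$ to that of the coboundary $\varphi h'\partial$. In degrees below $m$ it agrees on cohomology with $(p^r)^*$. Proposition \ref{prop:tower}(i) remains true for our subsequence, as one sees by extending cochains by zero. Therefore
\[
H^i(\G(K))[\theta^{-1}]=
\begin{cases}
H^i(B')\otimes\Rt,&i<m,\\
0,&i\geq m,
\end{cases}
\]
with $\theta$ acting through the shift of $\Rt$. On $\Rt$ the operator $1-\theta$ is surjective with kernel $\R$. So $B'\to\G(K)^{h\theta}$ is an isomorphism on $H^i$ for $i<m$, and the target has no cohomology in degrees $i\geq m$.

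The remaining generators of the minimal model of $B$ have degree greater than $m$. The obstructions to extending the map over them lie in vanishing cohomology groups. Any extension is a quasi-isomorphism, because $H^i(B)=0$ for $i\geq m$.
\end{proof}

\subsection{There is no topological side}

\begin{corollary}\label{cor:betti}
There is a derived manifold $X$ with one point such that $H^*(\cdR_X)$ is finite-dimensional and has no rational form as a graded algebra. It is not the real singular cohomology ring of any space, nor the constant sheaf cohomology ring of any compact Hausdorff space.
\end{corollary}

\begin{proof}
Let $\lambda\in\R$ be transcendental, and let $x,y$ have degree $2$. Apply Theorem \ref{thm:main} to the following algebra with zero differential:
\[
B=\R[x,y]\big/\bigl((xy(x-y)(x-\lambda y))+(x,y)^5\bigr).
\]
The quartic spans the kernel of $\operatorname{Sym}^4B^2\to B^8$. If $B$ had a rational form, this quartic would have rational coefficients in some basis, up to a scalar. The cross-ratio of its roots would then be algebraic, which contradicts the choice of $\lambda$.

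On the other hand, $H^*(Y;\R)=H^*(Y;\Q)\otimes\R$ for singular cohomology when it is finite-dimensional. The same holds for the constant sheaf cohomology of a compact Hausdorff space.
\end{proof}

\begin{remark}
The hypothesis $H^0(B)=\R$ is necessary. The algebra $H^0(\cdR_{Z(f)})$ lies in the local ring $C^\infty(\R^n)/f^\infty$. Suppose that it is finite-dimensional, and let $u$ represent a class with $u(0)=0$. Then this class is nilpotent, so $u=O(f^k)$ for every $k$. Since $du\in f^\infty\Omega$, the same holds for all derivatives of $u$. Hence the class is zero.

Thus a cdga with finite-dimensional cohomology and $H^1=0$ is the derived de Rham algebra of an isolated zero if and only if $H^0=\R$. We have not decided whether all non-nilpotent connected algebras occur, and we do not claim that the bound $2N+7$ is optimal.
\end{remark}

\end{document}
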